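\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\MTFO}{\textnormal{\textsc{MtfO}}\xspace}
\newcommand{\MTFE}{\textnormal{\textsc{MtfE}}\xspace}
\newcommand{\TS}{\textnormal{\textsc{Timestamp}}\xspace}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{On the List Update Problem with Two Bits of Advice:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the list update problem in the advice model. Boyar, Kamali, Larsen, and L\'opez-Ortiz proved that, on every request sequence, one of the algorithms \TS, MTF-Odd, and MTF-Even costs at most $5/3$ times the optimum. Two bits of advice therefore suffice for a competitive ratio of $5/3$. We give a short, self-contained proof of this theorem that does not enumerate the states of the algorithms. The main step is that, on any pair of items, the three algorithms together pay at most $5$ for any two consecutive requests. The same argument shows that the better of MTF-Odd and MTF-Even is $2$-competitive.
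\end{abstract}

\end{frontmatter}

\section{Introduction}

In the list update problem, an algorithm keeps $\ell$ items in a linear list and serves a sequence $\sigma$ of $n$ requests to them. Accessing the item in position $i$ costs $i$. The item just accessed may then be moved forward any distance at no charge, which is called a \emph{free exchange}. Any two neighboring items may also be swapped at a cost of $1$, which is called a \emph{paid exchange}. We write $A(\sigma)$ for the total cost of an algorithm $A$, and \OPT for an optimal offline algorithm. All algorithms start from the same list.

An online algorithm must serve each request without seeing the later ones. It is (strictly) $c$-competitive if it pays at most $c\cdot\OPT(\sigma)$ on every $\sigma$. Move-To-Front~\cite{ST85} and \TS~\cite{Albers98} are $2$-competitive, and no deterministic algorithm achieves a smaller constant on all lists (see~\cite{Irani91}). Randomization helps: the algorithm BIT~\cite{RWS94} has ratio $7/4$, and COMB~\cite{ASW95}, a mixture of BIT and \TS, has ratio $8/5$.

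In the advice model~\cite{BKKKM09}, the online algorithm may read bits prepared by an oracle that knows $\sigma$. Boyar, Kamali, Larsen, and L\'opez-Ortiz~\cite{BKLL} showed that two such bits are enough for a ratio of $5/3$. The bits name the cheapest of the following three algorithms, none of which makes paid exchanges.
\begin{itemize}
\item MTF-Odd (\MTFO) moves an item to the front on the first, third, fifth, \dots\ request to that item, and leaves the list alone on the others.
\item MTF-Even (\MTFE) does the same on the second, fourth, sixth, \dots\ request to the item.
\item \TS, on a request to $x$, looks for the items in front of $x$ that have been requested at most once since the previous request to $x$. It places $x$ immediately before the foremost of them. It leaves the list alone if there are none, or if $x$ has not been requested before.
\end{itemize}
This result was later used in the study of untrusted advice~\cite{ADJKR20}. In the other direction, Mikkelsen~\cite{Mikkelsen16} showed that $o(n)$ bits of advice cannot give a ratio below $3/2$.

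\subsection{Contribution}

We give a simpler proof of the $5/3$ bound, with no additive constant. The only earlier proof we know of is that of~\cite{BKLL}. It reduces the problem to two items and tabulates the behavior of \MTFO and \MTFE on the patterns $baba$ and $baa$, for each setting of their parity bits. A third table then treats five kinds of phases. We replace these computations by three inequalities on individual requests, each proved in a few lines (Lemma~\ref{lem:local}). They hold for all parities at once, so neither the bits nor the list orders have to be followed through a phase. The proof relies on no outside result. In particular, it needs neither the factoring lemma nor an optimal algorithm for two items as a black box.

Several ingredients are due to others. Splitting the cost over pairs of items goes back to Bentley and McGeoch~\cite{BM85}; see also~\cite{Irani91,BE98}. Our phases are those of Albers, von Stengel, and Werchner~\cite{ASW95}, also used in~\cite{BKLL}, except that leading repetitions form phases of their own. Lemma~\ref{lem:ts} is the known description of \TS by critical requests, as in Amb\"uhl, G\"artner, and von Stengel~\cite{AGS13}. Our lower bound on \OPT is the easy direction of the two-item optimum of Reingold and Westbrook~\cite{RW96}. From~\cite{BKLL} we take the plan of bounding the sum of the three costs. We also borrow the distinction between the algorithm that moves the requested item and the one that does not, which appears there in a separate potential function argument. Our contribution is the local inequalities, together with the grouping of requests that makes them sufficient.

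\section{The upper bound for two bits of advice}

In this section we prove the following theorem, which contains Theorem~3.1 of~\cite{BKLL}.

\begin{theorem}\label{thm:main}
For every initial list and every sequence $\sigma$ of $n$ requests,
\[
\TS(\sigma)+\MTFO(\sigma)+\MTFE(\sigma)\le 5\,\OPT(\sigma)-2n .
\]
In particular, one of the three algorithms costs at most $\frac53\OPT(\sigma)$.
\end{theorem}

We distribute the cost of an arbitrary algorithm $A$ over the unordered pairs of items. The pair $\{x,y\}$ is charged $1$ whenever $A$ accesses one of $x,y$ while the other is \emph{ahead}, that is, closer to the front. It is also charged $1$ for each paid exchange of $x$ and $y$. Let $A_{xy}$ be the total charge. An item in position $i$ has $i-1$ items ahead of it, so
\begin{equation}\label{eq:pairs}
A(\sigma)-n=\sum_{\{x,y\}}A_{xy}.
\end{equation}
Theorem~\ref{thm:main} therefore follows by summing the next lemma over all pairs.

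\begin{lemma}\label{lem:pair}
For every pair $\{x,y\}$, we have $\TS_{xy}+\MTFO_{xy}+\MTFE_{xy}\le 5\,\OPT_{xy}$.
\end{lemma}

We prepare for its proof with two lemmas about the online algorithms. Let the initial list be $[a_1,\dots,a_\ell]$. To avoid special cases at the start, imagine that $\sigma$ is preceded by the cost-free history
\[
\pi=a_\ell a_\ell\;a_{\ell-1}a_{\ell-1}\cdots a_1a_1 .
\]
We may regard \MTFO and \MTFE as having served $\pi$, since doing so restores the initial list and preserves all parities. For \TS, the history serves only to define the \emph{key} of an item: the time of its second-to-last request so far, counting the requests in $\pi$.

\begin{lemma}\label{lem:ts}
Throughout $\sigma$, the list of \TS is sorted by decreasing key. Hence, of any two items, the one ahead is the one that received at least two of the last three requests to the pair.
\end{lemma}

\begin{proof}
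The initial list is sorted, by the choice of $\pi$. A request to $x$ raises the key of $x$ to the time $p$ of the previous request to $x$, and changes no other key. To keep the list sorted, $x$ must pass exactly the items ahead of it with key less than $p$, that is, those requested at most once since $p$. These items form a block immediately in front of $x$, and \TS places $x$ before this block. On the first request to $x$ in $\sigma$, the block is empty, because the old and new keys of $x$ are adjacent in $\pi$. So \TS keeps the list sorted in this case too, by not moving $x$.

For the second statement, read the requests to the pair backwards. The item with the larger key is the first to occur twice.
\end{proof}

Now fix a pair $\{x,y\}$, with $x$ initially ahead of $y$. Let $r_1,\dots,r_m$ be the requests to $x$ or $y$ in $\sigma$, and let $r_{-3}r_{-2}r_{-1}r_0=yyxx$ be those in $\pi$. Requests to other items do not change the order of $x$ and $y$ in the three online lists. For $1\le t\le m$, let $c_t\in\{0,1,2,3\}$ be the number of online algorithms that \emph{pay} for $r_t$, meaning that they have the other item of the pair ahead. The left-hand side in Lemma~\ref{lem:pair} is $\sum_t c_t$.

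On each request, exactly one of \MTFO and \MTFE moves the requested item to the front. We call it the \emph{mover} of the request, and the other one the \emph{keeper}. The two take turns as movers of the requests to any given item.

\begin{lemma}\label{lem:local}
The following hold.
\begin{itemize}
\item[(a)] If $r_{t-2}=r_{t-1}=r_t$, then $c_t=0$.
\item[(b)] If at least two of $r_{t-3},r_{t-2},r_{t-1}$ equal $r_t$, then $c_t\le1$.
\item[(c)] For any two consecutive requests, $c_t+c_{t+1}\le5$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) After two consecutive requests to one item of the pair, that item is ahead in all three lists. Indeed, each of \MTFO and \MTFE has just moved it to the front, and Lemma~\ref{lem:ts} covers \TS.

(b) \TS does not pay, by Lemma~\ref{lem:ts}. If $r_{t-1}=r_t$, the mover of $r_{t-1}$ does not pay either. Otherwise $r_{t-3}=r_{t-2}=r_t$. As in (a), this item was then ahead in all lists just before $r_{t-1}$, so the keeper of $r_{t-1}$ does not pay.

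(c) It suffices to save one of the six possible payments. If $r_{t+1}=r_t$, the mover of $r_t$ does not pay for $r_{t+1}$. Otherwise, the keeper of $r_t$ accesses both items without changing their order in between, and so pays for only one of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}, and hence of Theorem~\ref{thm:main}]
If $r_m\ne r_{m-1}$, append a dummy request $r_{m+1}=r_m$ and put $c_{m+1}=0$; the bounds of Lemma~\ref{lem:local} remain true. Cut $r_1r_2\cdots$ into \emph{phases}, ending a phase at each request that repeats its predecessor. Every phase is preceded by two equal requests, say $uu$; for the first phase these are $r_{-1}r_0$. If $v$ is the other item of the pair, the phase has one of the forms
\[
(vu)^{j-1}vv\quad(j\ge1)\qquad\text{or}\qquad (vu)^{j}u\quad(j\ge0).
\]
We show that the online algorithms together pay at most $5j$ for the phase, and that $j$ units of $\OPT_{xy}$ can be assigned to it.

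\medskip
\noindent\emph{The online algorithms.}
A phase of the first form splits into $j$ groups of two consecutive requests, so it costs at most $5j$ by (c). A phase of the second form with $j=0$ costs nothing, by (a). For $j\ge1$, we group its requests as follows:
\[
uu\;\Big|\;\underbrace{v}_{\le3}\;\underbrace{u}_{\le1}\;
\overbrace{\underbrace{vu}_{\le5}\cdots\underbrace{vu}_{\le5}}^{j-1\text{ groups}}\;
\underbrace{u}_{\le1}.
\]
The second request follows $uuv$ and the last follows $uvu$, so (b) applies to both. The groups in between are bounded by (c). The total is at most $3+1+5(j-1)+1=5j$.

\medskip
\noindent\emph{The optimal algorithm.}
Any two consecutive requests $uv$ with $u\ne v$ add at least $1$ to $\OPT_{xy}$, counting the two accesses and the exchanges between them. Indeed, if \OPT does not pay for $u$, then $u$ is ahead when it is accessed. (For $r_0$, this holds by the initial order.) No free exchange can put $v$ ahead before $v$ is accessed, so \OPT either makes a paid exchange of the two items or pays for $v$.

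Now shift each phase one step to the left, by including the request before it and dropping its last request. The shifted phases are disjoint and do not contain the dummy request. Each reads $(uv)^j$ or $(uv)^ju$, and so contains $j$ disjoint occurrences of $uv$. Summing over the phases gives
\[
\sum_t c_t\;\le\;5\sum_{\text{phases}}j\;\le\;5\,\OPT_{xy}.\qedhere
\]
\end{proof}

Omitting \TS from the count gives the bound for one bit of advice, which is obtained in~\cite[Lemma~3.10]{BKLL} with a potential function.

\begin{corollary}
For every sequence $\sigma$ of $n$ requests,
\[
\MTFO(\sigma)+\MTFE(\sigma)\le4\,\OPT(\sigma)-2n .
\]
Hence the better of the two algorithms is $2$-competitive.
\end{corollary}

\begin{proof}
Let $c_t$ count only these two algorithms. Then $c_t\le2$, parts (a) and (b) of Lemma~\ref{lem:local} still hold, and the proof of (c) gives $c_t+c_{t+1}\le3$. With the same grouping, a phase with $j=0$ is free, and any other phase costs at most $3j+1\le4j$. Thus $\MTFO_{xy}+\MTFE_{xy}\le4\,\OPT_{xy}$, and~\eqref{eq:pairs} completes the proof.
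\end{proof}

\section{Concluding remarks}

The only property of \MTFO and \MTFE used above is that they take turns moving each item to the front. Both results therefore hold for any Move-To-Front-Every-Other-Access algorithm together with the one that starts from the complementary bits.

By~\eqref{eq:pairs}, Lemma~\ref{lem:pair} also gives the ratio $5/3$ in the partial cost model, where accessing position $i$ costs $i-1$. In that model the ratio is tight for the best of the three algorithms~\cite[Theorem~3.6]{BKLL}, so the constant $5$ in the lemma cannot be lowered. In the full cost model, the lower bound shown in~\cite{BKLL} is $8/5$, and our argument does not narrow the gap between $8/5$ and $5/3$.

\begin{thebibliography}{99}

\bibitem{Albers98}
S.~Albers. Improved randomized on-line algorithms for the list update problem. \emph{SIAM J. Comput.} 27(3):682--693, 1998.

\bibitem{ASW95}
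S.~Albers, B.~von Stengel, and R.~Werchner. A combined BIT and TIMESTAMP algorithm for the list update problem. \emph{Inform. Process. Lett.} 56(3):135--139, 1995.

\bibitem{AGS13}
C.~Amb\"uhl, B.~G\"artner, and B.~von Stengel. Optimal lower bounds for projective list update algorithms. \emph{ACM Trans. Algorithms} 9(4):31:1--31:18, 2013.

\bibitem{ADJKR20}
S.~Angelopoulos, C.~D\"urr, S.~Jin, S.~Kamali, and M.~Renault. Online computation with untrusted advice. In \emph{Proc. ITCS}, 2020. arXiv:1905.05655.

\bibitem{BM85}
J.~L. Bentley and C.~C. McGeoch. Amortized analyses of self-organizing sequential search heuristics. \emph{Commun. ACM} 28(4):404--411, 1985.

\bibitem{BKKKM09}
H.-J. B\"ockenhauer, D.~Komm, R.~Kr\'alovi\v{c}, R.~Kr\'alovi\v{c}, and T.~M\"omke. On the advice complexity of online problems. In \emph{Proc. ISAAC}, LNCS 5878, pages 331--340, 2009.

\bibitem{BE98}
A.~Borodin and R.~El-Yaniv. \emph{Online Computation and Competitive Analysis}. Cambridge University Press, 1998.

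\bibitem{BKLL}
J.~Boyar, S.~Kamali, K.~S. Larsen, and A.~L\'opez-Ortiz. On the list update problem with advice. \emph{Inform. and Comput.} 253:411--423, 2017. Statement numbers refer to arXiv:1311.7357.

\bibitem{Irani91}
S.~Irani. Two results on the list update problem. \emph{Inform. Process. Lett.} 38(6):301--306, 1991.

\bibitem{Mikkelsen16}
J.~W. Mikkelsen. Randomization can be as helpful as a glimpse of the future in online computation. In \emph{Proc. ICALP}, 2016. arXiv:1511.05886.

\bibitem{RW96}
N.~Reingold and J.~Westbrook. Off-line algorithms for the list update problem. \emph{Inform. Process. Lett.} 60(2):75--80, 1996.

\bibitem{RWS94}
N.~Reingold, J.~Westbrook, and D.~D. Sleator. Randomized competitive algorithms for the list update problem. \emph{Algorithmica} 11(1):15--32, 1994.

\bibitem{ST85}
D.~D. Sleator and R.~E. Tarjan. Amortized efficiency of list update and paging rules. \emph{Commun. ACM} 28(2):202--208, 1985.

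\end{thebibliography}

\end{document}
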